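\documentclass[twocolumn,pra,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mn}[1]{\|#1\|_{\rm m}}

\begin{document}

\title{Sharp limits of the connection-state description of pre- and post-selected measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connection state $w=\rho E/\Tr(\rho E)$ of Kofman, \"Ozdemir, and Nori acts as a density matrix for an ensemble prepared in a state $\rho$ and post-selected by a POVM operator $E$.
They showed that $w$ describes measurements of any strength when the observable commutes with $\rho$ or $E$, and that unusual weak values exist precisely when $\rho$ and $E$ do not commute.
We replace both statements by two-sided quantitative laws.
First, for any observable, we bound the worst error of the connection-state description over all meters and strengths.
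When small, it equals within universal factors the sensitivity of the post-selection probability to phase kicks, and no other effective state does essentially better.
Second, the largest real anomaly $R$ and the largest imaginary part $J$ of weak values obey $R\le c_dJ$ and $J\le c_d(1+R)$, and we find the optimal $c_d$ in every dimension $d$.
For a given post-selection probability $P\le1/2$, we determine the optimal ratios up to an additive constant.
In particular, for $d=\infty$ and $J\le1$ the largest ratio $R/J$ is $(2/\pi)\ln\ln(1/PJ)+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

An ensemble of quantum systems can be selected twice, by the state $\rho$ in which it is prepared and by a later measurement outcome with a POVM operator $E$ \cite{abl}.
Measurements made in between are called pre- and post-selected (PPS).
When they are weak, they yield weak values \cite{aav}, which can be complex and can lie far outside the spectrum of the observable.

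Kofman, \"Ozdemir, and Nori \cite{kon} described such an ensemble by one operator, the connection state $w=\rho E/\Tr(\rho E)$ (for related operators see Refs.~\cite{rez,shi,hir}).
They reached two main conclusions.
(i) The Born rule with $w$ gives the results of all weak PPS measurements, and also of measurements of arbitrary strength if the observable commutes with $\rho$ or $E$; see also Ref.~\cite{kan}.
(ii) Unusual weak values exist if and only if $[\rho,E]\ne0$, so that their origin is complementarity.

Each conclusion depends on whether a commutator vanishes exactly, and this leaves two questions open.
For which observables, and how accurately, does $w$ describe measurements of arbitrary strength?
How large an unusual weak value can a given amount of complementarity produce?
In the second question the difficulty lies in the real parts, which give rise to negative weak probabilities.
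They are determined by the anticommutator of $\rho$ and $E$, and the argument of Ref.~\cite{kon} does not bound them.
Here we answer both questions with matching upper and lower bounds.

Concerning (i), arbitrary PPS measurements can be described by keeping both $\rho$ and $E$ \cite{gam} or by an operator on a doubled space \cite{sil}, but this does not tell when a single effective state suffices.
Weak values have been related to consistent histories \cite{gri,gmh} by Kastner \cite{kas}, and Di\'osi \cite{dio} noticed that phase kicks distinguish between the different consistency conditions.
Recently Andrei and Vedral \cite{and} identified protocols in which a conditional pointer average does not depend on the strength.
These works deal with exact conditions, whereas we obtain error bounds that are uniform in the meter and in the dimension.

Concerning (ii), unusual weak values are known to require coherence \cite{wag} and to witness contextuality \cite{pus}.
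Their imaginary parts measure the trace norm of a commutator \cite{bud}.
The associated quasiprobabilities have been bounded in terms of strong-measurement probabilities \cite{hal}, in terms of the dimension \cite{arv}, and for qubits \cite{cha}.
We are not aware of an earlier optimal bound on the real anomalies of a general PPS ensemble in terms of $[\rho,E]$.
Our proofs use ideas from matrix analysis, which are credited in Sec.~\ref{VI}.

Section~\ref{II} fixes the notation.
In Sec.~\ref{III} we treat measurements of arbitrary strength.
The optimal relations between real and imaginary anomalies are derived in Sec.~\ref{IV} for a given dimension and in Sec.~\ref{V} for a given post-selection probability.
Sections~\ref{VI} and \ref{VII} discuss and summarize the results.
The longer derivations are collected in four Appendices.

\section{Overview of connection states}
\label{II}

\subsection{Weak values}

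Let $\rho$ be a density matrix and $0\le E\le I$, with $P=\Tr(\rho E)>0$.
The dimension $d\ge2$ is finite unless stated otherwise.
The connection state and the weak value of a Hermitian operator $A$ are
\begin{equation}
w=\rho E/P=w'+iw'',\qquad A_w=\Tr(Aw),
\end{equation}
where $w'$ and $w''$ are Hermitian.
Writing $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm, we define
\begin{align}
R&=\max_{\|A\|\le1}{\rm Re}\,A_w-1=\|w'\|_1-1,\\
J&=\max_{\|A\|\le1}{\rm Im}\,A_w=\|w''\|_1=\frac{\|[\rho,E]\|_1}{2P}.
\end{align}
The most negative weak value of a projector has the real part $-R/2$.
Also, $R$ is the trace-norm distance from $w'$ to the nearest density matrix, namely to the normalized positive part of $w'$.
The quantity $J$ measures the complementarity of $\rho$ and $E$.

The Schwarz inequality $\|\rho B\|_1^2\le\Tr(\rho B^2)$, applied to $B=E$ and $B=E-PI$, gives
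\begin{equation}
(1+R)^2\le1/P,\qquad J^2\le(1-P)/P.
\label{adm}
\end{equation}
We call such values admissible.
Each admissible $R$ and each admissible $J$ occurs for a qubit.
For $R$, take a pure $\rho$ and $E=P(1+R)^2|\phi\rangle\langle\phi|$ with $\langle\phi|\rho|\phi\rangle=(1+R)^{-2}$.
For $J$, take $E=|0\rangle\langle0|$, $\rho_{00}=P$, and $\rho_{01}=PJ$.

\subsection{Measurements of arbitrary strength}

Let $A=\sum_ia_i\Pi_i$ be the spectral decomposition of an observable.
In a von Neumann measurement, a meter in a state $\rho_{\rm M}$ is coupled to the system by $\sum_i\Pi_i\otimes U_i$ and is read out by a POVM $\{Q_k\}$.
We allow any $\rho_{\rm M}$, any unitaries $U_i$, and any $\{Q_k\}$, which covers all strengths.
Put
\begin{equation}
D_{ij}=\frac{\Tr(E\,\Pi_i\rho\,\Pi_j)}{P},\quad
G^k_{ij}=\Tr(Q_kU_i\rho_{\rm M}U_j^\dagger).
\end{equation}
The matrices $D$ and $G^k$ are positive, $\sum_kG^k_{ii}=1$, and $\sum_jD_{ij}=\Tr(\Pi_iw)$.
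The probability of the reading $k$, conditioned on the post-selection, is
\begin{equation}
p_k=\frac{\tilde p_k}{\sum_l\tilde p_l},\qquad
\tilde p_k=\sum_{i,j}D_{ij}G^k_{ij}.
\end{equation}
The connection-state prediction is the result of the same measurement without post-selection in the ``state'' $w'$,
\begin{equation}
q_k=\sum_iG^k_{ii}\Tr(\Pi_iw').
\label{q}
\end{equation}
Conclusion (i) states that $p_k=q_k$ if $[A,\rho]=0$ or $[A,E]=0$.

\section{Accuracy of the connection state at arbitrary strength}
\label{III}

\subsection{General result}

The worst error of the prediction \eqref{q} is
\begin{equation}
\Delta_A=\sup\sum_k|p_k-q_k|,
\end{equation}
the supremum being over all meters for which the post-selection is possible.
We compare it with a quantity that involves no meter.
Apply to the system a phase kick $V=\sum_iz_i\Pi_i$ with $|z_i|=1$.
The relative change of the post-selection probability is
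\begin{equation}
g(z)=\frac{\Tr(EV\rho V^\dagger)}{P}-1=\sum_{i\ne j}D_{ij}(z_iz_j^*-1).
\label{g}
\end{equation}
Let $\Gamma_A=\max_z|g(z)|$.

{\em For every PPS ensemble and every observable,}
\begin{equation}
\frac{\Gamma_A}{2+\Gamma_A}\le\Delta_A\le8\,\Gamma_A.
\label{main1}
\end{equation}
{\em The lower bound remains valid if $w'$ in Eq.~\eqref{q} is replaced by any other operator of unit trace.}

For the lower bound, take a qubit meter with $\rho_{\rm M}=I/2$ and $U_i={\rm diag}(1,z_i)$, and read it out in the same basis.
Then $G^0_{ii}=G^1_{ii}=1/2$, so every effective state predicts $q_0=q_1=1/2$.
However, $p_0=1/(2+g)$, and the error is $|g|/(2+g)\ge|g|/(2+|g|)$.
The upper bound is proved in Appendix~\ref{A}.
Its main point is that the constant does not grow with the number of eigenvalues of $A$.

Thus, if any effective state describes all measurements of $A$ with an error $\varepsilon\le1/2$, then $\Gamma_A\le4\varepsilon$, and $w'$ describes them with an error of at most $32\varepsilon$.

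\subsection{Special cases}

The functions $z_iz_j^*$ ($i\ne j$) and 1 are linearly independent.
Hence $\Delta_A=0$ if and only if $D_{ij}=0$ for all $i\ne j$, which is the decoherence condition for histories \cite{gmh,dio}.
This is strictly weaker than the condition in (i).
For example, it holds for a nondegenerate $A$ with eigenvectors $|1\rangle,|2\rangle,|3\rangle$ and the pre- and post-selected states $(|1\rangle+|2\rangle)/\sqrt2$ and $(|2\rangle+|3\rangle)/\sqrt2$, although $A$ commutes with neither of them.

Let $\bar\rho=\sum_i\Pi_i\rho\,\Pi_i$ and $\bar E=\sum_i\Pi_iE\,\Pi_i$.
Subtracting $\bar\rho$ from $\rho$ and $\bar E$ from $E$ does not change $PD_{ij}$ for $i\ne j$.
Therefore Eqs.~\eqref{g} and \eqref{main1} give
\begin{equation}
\Delta_A\le16\,\|\rho-\bar\rho\|_1\,\|E-\bar E\|/P.
\end{equation}
The error is thus bounded by the {\em product} of the violations of the two conditions in (i).

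Every unitary operator is a phase kick for some $A$.
Hence $\max_A\Gamma_A=\max(P_+-P,\,P-P_-)/P$, where $P_+$ and $P_-$ are the scalar products of the eigenvalue lists of $\rho$ and $E$, taken in the same and in the opposite order.
In particular, a single operator describes all von Neumann measurements exactly only when $\rho\propto I$ or $E\propto I$.

Finally, the matrices $G^k$ are real for projective measurements and for real pointer wave functions read out in position.
If only meters with real $G^k$ are allowed, Eq.~\eqref{main1} holds with the kicks restricted to $z_i=\pm1$ and with 13 in place of 8 (Appendix~\ref{A}).

\section{Real and imaginary anomalies in a given dimension}
\label{IV}

\subsection{Optimal inequalities}

For integer $\nu$ and $1\le r<d$, define
\begin{gather}
h_\nu=\frac1d\cot\frac{(2\nu-1)\pi}{2d},\qquad
c_{d,r}=\sum_{\nu=1}^rh_\nu,\\
c_d=\sum_{\nu=1}^d|h_\nu|=2c_{d,\lfloor d/2\rfloor}.
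\end{gather}
For instance, $c_2=1$, $c_3=2/\sqrt3$, and $c_4=\sqrt2$.

{\em Every PPS ensemble in dimension $d$ satisfies}
\begin{equation}
R\le c_dJ,\qquad J\le c_d(1+R),
\label{main2}
\end{equation}
{\em and every projector $\Pi$ of rank $r$ satisfies}
\begin{equation}
{\rm Re}\,\Pi_w\ge-c_{d,r}J.
\label{proj}
\end{equation}
{\em None of these constants can be reduced, for any $d$ and $r$.}

To derive this, note that $w$ has the same eigenvalues as $\sqrt E\rho\sqrt E/P$, so they form a probability distribution.
Choose an orthonormal basis in which $w$ is upper triangular.
Its diagonal part $\Lambda$ is then a density matrix, and $w'_{jk}=iw''_{jk}$ for $j<k$.
In terms of the map $\cH(X)_{jk}=i\sgn(k-j)X_{jk}$,
\begin{equation}
w'=\Lambda+\cH(w''),\qquad w''=-\cH(w').
\label{kk}
\end{equation}
As shown in Appendix~\ref{B}, any Hermitian $X$ obeys
\begin{equation}
|\Tr[\Pi\,\cH(X)]|\le c_{d,r}\|X\|_1,\quad
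\|\cH(X)\|_1\le c_d\|X\|_1.
\label{H}
\end{equation}
Inserting these bounds into Eq.~\eqref{kk} yields Eqs.~\eqref{main2} and \eqref{proj}.

Since $c_{d,1}<2/\pi$, Eq.~\eqref{proj} has a consequence valid in all dimensions: the weak probability of a single state cannot fall below $-2J/\pi$.
For example, the weak probability $-1$ of the three-box problem \cite{av91} requires $J>\pi/2$ in any realization with a one-dimensional box, and $J\ge\sqrt3$ for a qutrit, whether the selections are pure or mixed.

\subsection{Ensembles that saturate the inequalities}
\label{IVB}

Any triangular matrix $w$ with distinct positive diagonal elements and unit trace is a connection state.
Indeed, $w=T\Lambda T^{-1}$ for some $T$, and one can take $\rho\propto T\Lambda T^\dagger$ and $E\propto(TT^\dagger)^{-1}$ \cite{wu}.

Let $F_l$ be the rank-1 projector with the elements $(F_l)_{jk}=e^{-2\pi il(j-k)/d}/d$.
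Let $f_\nu$ be the orthonormal vectors with the components $e^{-i\pi(2\nu-1)j/d}/\sqrt d$.
If $\zeta^d=-1$, then
\[
\sum_{k=1}^d\sgn(k-j)\zeta^k=\zeta^j\,\frac{1+\zeta}{1-\zeta},
\]
which shows that $\cH(F_l)f_\nu=h_{\nu-l}f_\nu$.
Let $\Pi$ project on $f_1,\dots,f_r$, and put
\begin{equation}
X=\alpha F_0-\beta F_r,\qquad\alpha,\beta\ge0.
\label{X}
\end{equation}
Since $h_{1-\nu}=-h_\nu$ and $\|X\|_1=\alpha+\beta$, we obtain $\Tr[\Pi\,\cH(X)]=c_{d,r}\|X\|_1$.
As $\cH(X)$ is traceless, it follows that
\begin{equation}
\|\cH(X)\|_1=c_d\|X\|_1\quad\text{for }r=\lfloor d/2\rfloor.
\label{sat}
\end{equation}

First take $\alpha=\beta=J/2$, so that $X$ has zero diagonal.
For any nondegenerate diagonal density matrix $\Lambda>0$, the triangular matrix $w=\Lambda-\cH(X)-iX$ is a connection state with $\|w''\|_1=J$.
It has ${\rm Re}\,\Pi_w\le1-c_{d,r}J$ and, for $r=\lfloor d/2\rfloor$, $R\ge c_dJ-2$.
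Letting $J\to\infty$ proves the optimality of Eq.~\eqref{proj} and of the first inequality \eqref{main2}.

Next take $\alpha-\beta=1$, $r=\lfloor d/2\rfloor$, and $X_\epsilon=(1-\epsilon)X+\epsilon\Lambda$.
Then $w=X_\epsilon-i\cH(X_\epsilon)$ is a connection state for $0<\epsilon<1$.
For $\epsilon\to0$ it has $R\to2\beta$ and $J\to c_d(1+2\beta)$, so the second inequality \eqref{main2} is tight at every $R$.
If $\beta=0$, then $R=0$ for all $\epsilon$.
Thus {\em $c_d$ is the exact threshold of $J$ above which a real anomaly must appear}.

\section{Dependence on the post-selection probability}
\label{V}

\subsection{Effective dimension}

The constant $c_d$ grows as $(2/\pi)\ln d$, so Eq.~\eqref{main2} says nothing about oscillators or other infinite-dimensional systems.
It turns out that the post-selection probability limits the number of dimensions that can contribute.
Define
\begin{equation}
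n_J=\frac{\ln(e+1/PJ)}{\ln(e+J)},\qquad
n_R=\frac{\ln(e+1/P)}{\ln(e+R)},
\end{equation}
where $J>0$ in the first expression (if $J=0$, then $R=0$).
Both numbers are at least 1, in view of Eq.~\eqref{adm}.

{\em For every PPS ensemble with $2\le d\le\infty$,}
\begin{subequations}\label{main3}
\begin{align}
\frac RJ&\le\frac2\pi\ln\min(d,n_J)+4,\label{main3a}\\
\frac J{1+R}&\le\frac2\pi\ln\min(d,n_R)+4.\label{main3b}
\end{align}
\end{subequations}
{\em Conversely, for every $d$, every $P\le1/2$, and every admissible $J>0$, there is an ensemble with these parameters for which Eq.~\eqref{main3a} holds with $\ge$ and $-4$ in place of $\le$ and $+4$.
The same is true of Eq.~\eqref{main3b} for every admissible $R$.}

The bounds with $d$ follow from Eq.~\eqref{main2} and the estimate \eqref{cd} below.
The bounds with $n_J$ and $n_R$ are proved in Appendix~\ref{C}, and the converse statements in Appendix~\ref{D}.

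Consider $d=\infty$ and $P\le1/2$.
For $J\le1$, the largest possible real anomaly is
\begin{equation}
R_{\max}=J\left[\frac2\pi\ln\ln\frac1{PJ}+O(1)\right].
\end{equation}
So no bound $R\le{\rm const}\times J$ holds for all quantum systems.
The growth is extremely slow, however: $R\le3J$ whenever $PJ\ge10^{-10}$ (Appendix~\ref{C}).
Under strong amplification the ratio stays bounded, since $J\ge P^{-\theta}$ with $0<\theta\le1$ implies $n_J\le1/\theta$.
Finally, in the absence of real anomalies, the supremum of $J$ is $(2/\pi)\ln\ln(1/P)+O(1)$.

\subsection{Simulation by ordinary states}

It was observed in Ref.~\cite{kon} that for $[\rho,E]=0$ the connection state equals the posterior state $\rho'=\sqrt E\rho\sqrt E/P$.
Appendix~\ref{C} extends this to all ensembles:
\begin{equation}
\|w-\rho'\|_1\le J\left[\frac2\pi\ln\ln\Big(e+\frac1{PJ}\Big)+7\right].
\label{post}
\end{equation}
For $\|A\|\le1$, the right-hand side bounds the difference between the weak value before a minimally disturbing post-selection and the expectation value after it.

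The results of Secs.~\ref{III}--\ref{V} can also be combined.
Let $q_k^{(0)}$ be given by Eq.~\eqref{q} with $w'$ replaced by the density matrix nearest to it.
Then for all observables and meters
\begin{equation}
\sum_k|p_k-q_k^{(0)}|\le8\,\Gamma_A+R,
\end{equation}
with $R$ bounded by Eqs.~\eqref{main2} and \eqref{main3a}.
The distributions $q^{(0)}$ come from a single true state and obey every uncertainty relation.
This limits, in any dimension, the violations of uncertainty relations that were found for a qubit in Ref.~\cite{kon}.

\section{Discussion}
\label{VI}

\subsection{Relation to matrix analysis}

The upper bound in Eq.~\eqref{main1} is an inequality of the Grothendieck type; cf.\ Ref.~\cite{fri}.
Its proof uses the Gaussian argument of Rietz \cite{rie}.

Relations such as Eq.~\eqref{kk} between the two parts of an operator with a real spectrum are classical \cite{gk,kah}.
So are cotangent bounds of the form \eqref{H} \cite{gk,pok,mat}, which we rederive for completeness.
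What is added in Sec.~\ref{IV} is their use for connection states and the proof that they remain optimal under the constraints of the PPS problem.

The iterated logarithm has a precedent in the work of Aleksandrov and Peller \cite{ap}.
They showed that multiplication of matrix elements by $\tanh[(s_j-s_k)/2]$, for $s_j$ in a long interval of length $L$, has a norm of order $\ln L$, with a coefficient between $1/9$ and $4/\pi$.
Appendix~\ref{C} starts from the same multiplier.
Equations~\eqref{main3} require three further steps: the exact coefficient $2/\pi$, an averaging that produces the denominators of $n_J$ and $n_R$, and extremal examples in which $\rho$ is positive and $P$ is prescribed.

\subsection{Scope of the results}

We assumed throughout that the source and the detector communicate only through the system.
Suppose instead that they share a random bit which interchanges the pure pre- and post-selected states.
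The weak values are then determined by $(w+w^\dagger)/2$, which has $J=0$ but can have an arbitrarily large $R$.
A measured violation of Eq.~\eqref{main2} therefore reveals either such a side channel or a dimension larger than $d$.

The constants $c_d$, $c_{d,r}$, and $2/\pi$ are optimal.
We have not optimized the constants 8, 13, 4, and 7, and we have proved the converse of Eqs.~\eqref{main3} only for $P\le1/2$.

\section{Conclusions}
\label{VII}

We have turned the two commutation criteria of the connection-state approach into quantitative laws.
The connection state describes all measurements of an observable accurately if and only if the post-selection probability is insensitive to the phase kicks of that observable.
When it fails, so does every other effective state.

Complementarity also controls the size of unusual weak values.
The real and imaginary anomalies bound each other up to a factor $(2/\pi)\ln n+O(1)$, where $n$ is the smaller of the true dimension and an effective dimension set by the post-selection probability, and this factor is attained.

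\appendix

\section{Upper bound on the error}
\label{A}

For a Hermitian matrix $C$, let $\Phi(C)=\sum_{i\ne j}D_{ij}C_{ij}$, which is real.
Call $C$ a correlation matrix if it is positive with unit diagonal, and put $g(C)=\sum_{i\ne j}D_{ij}(C_{ij}-1)$.
Let $\Gamma^*$ be the maximum of $|g(C)|$ over such matrices.

Take a circular complex Gaussian vector with $\langle\xi_i\xi_j^*\rangle=C_{ij}$, and set $z_i=\xi_i/|\xi_i|$.
Since $\xi_j-C_{ji}\xi_i$ is independent of $\xi_i$ and $\langle|\xi_i|\rangle=\sqrt\pi/2$, we have $\langle z_i\xi_j^*\rangle=(\sqrt\pi/2)C_{ij}$.
Hence the variables $z_i-(\sqrt\pi/2)\xi_i$ are uncorrelated with all $\xi_j$ and have the variance $1-\pi/4$.
Therefore
\begin{equation}
\langle z_iz_j^*\rangle=\frac\pi4C_{ij}+\Big(1-\frac\pi4\Big)C'_{ij}
\end{equation}
for another correlation matrix $C'$.
Applying $g$ and maximizing over $C$ gives $(\pi/4)\Gamma^*\le\Gamma_A+(1-\pi/4)\Gamma^*$, i.e.,
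\begin{equation}
\Gamma^*\le\kappa\Gamma_A,\qquad\kappa=(\pi/2-1)^{-1}<1.76.
\end{equation}

Now consider any meter.
From the definitions,
\begin{equation}
\tilde p_k-q_k=\sum_{i\ne j}D_{ij}\Big[G^k_{ij}-\frac{G^k_{ii}+G^k_{jj}}2\Big].
\end{equation}
Let $G^+$ be the sum of the $G^k$ with $\tilde p_k\ge q_k$, and $G^-$ the sum of the others.
Their diagonals $x^\pm_i=G^\pm_{ii}$ satisfy $x_i^++x_i^-=1$.
It follows that $x_i^+x_j^+-x_i^-x_j^-=(x_i^+-x_i^-+x_j^+-x_j^-)/2$, and so
\begin{align}
\sum_k|\tilde p_k-q_k|={}&[\Phi(G^+)-\Phi(G^-)]\nonumber\\
&-[\Phi(x^+x^{+T})-\Phi(x^-x^{-T})].
\end{align}
Raising the diagonal of $G^\pm$ to 1 produces a correlation matrix and leaves $\Phi$ unchanged.
Thus the first bracket is at most $2\Gamma^*$ in magnitude.
Next, $\Phi(x^\pm x^{\pm T})$ is the average of $\Phi(zz^T)$ over independent signs $z_i$ with the means $x_i^\pm$.
Thus the second bracket is at most $2\Gamma_A$ in magnitude.

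The normalization adds the error
\[
\sum_k|p_k-\tilde p_k|=\Big|1-\sum_k\tilde p_k\Big|=|g(G^++G^-)|\le\Gamma^*.
\]
Altogether, $\Delta_A\le(2+3\kappa)\Gamma_A\le8\Gamma_A$.

For real meters, use real $C$ and real Gaussian variables.
Then $z_i=\pm1$, and $\pi/4$ is replaced by $2/\pi$, which gives $2+3/(4/\pi-1)<13$.
The meter used for the lower bound is real when $z_i=\pm1$.

\section{Bounds on the map $\cH$}
\label{B}

By the spectral decomposition of $X$, it suffices to prove Eq.~\eqref{H} for $X=|u\rangle\langle u|$ with a unit vector $u$.
A change of the basis phases and continuity allow us to take $u_j=\sqrt{\omega_j}>0$.
The Hermitian matrix $\cH(X)$ is then purely imaginary, so its spectrum is symmetric about zero.

Let $x$ be an eigenvector with an eigenvalue $\lambda>0$, and put $y_j=\sum_{k>j}u_kx_k-\sum_{k\le j}u_kx_k$ for $0\le j\le d$.
Then $y_{j-1}-y_j=2u_jx_j$ and $y_d=-y_0$.
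The eigenvalue equation becomes
\begin{equation}
(\lambda+i\omega_j)y_j=(\lambda-i\omega_j)y_{j-1}.
\end{equation}
Hence $y_0$ determines $x$, the eigenvalue is simple, and
\begin{equation}
\sum_j\arctan(\omega_j/\lambda)=(2\nu-1)\pi/2
\end{equation}
for an integer $1\le\nu\le d/2$.
The left-hand side is monotonic in $\lambda$, so different eigenvalues have different $\nu$.
By concavity it does not exceed $d\arctan(1/d\lambda)$, whence $\lambda\le h_\nu$.

Summing over the eigenvalues gives the second bound \eqref{H}, and the first one for $r\le d/2$.
For $r>d/2$, replace $\Pi$ by $I-\Pi$ and use $\Tr\cH(X)=0$ and $c_{d,r}=c_{d,d-r}$.

We also need the estimates
\begin{equation}
c_d\le\frac2\pi\ln d+\frac4\pi,\qquad
c_m\ge\frac2\pi\ln\frac m2\quad(m\text{ even}).
\label{cd}
\end{equation}
The first follows from $\cot x\le1/x$.
For the second, comparison of the sum with an integral gives $c_m\ge(2/\pi)\ln\cot(\pi/2m)$, and $\cot(\pi/2m)\ge m/2$.

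\section{Dimension-independent bounds}
\label{C}

It is enough to consider finite $d$.
Indeed, for $d=\infty$ one can approximate $\rho$ in trace norm by states of finite rank, and $E$ in operator norm by operators with a finite spectrum.
Each such pair has a finite-dimensional invariant subspace containing the support of the state, and $P$, $R$, $J$, and $\rho'$ converge.

For $\epsilon>0$, write $E+\epsilon PI=e^{-2S}$.
The eigenvalues $s_j$ of $S$ lie in an interval of length
\begin{equation}
L=\tfrac12\ln(1+1/\epsilon P).
\end{equation}
The operator $\sigma=e^{-S}\rho\,e^{-S}/P$ is positive with $\Tr\sigma=1+\epsilon$, and $w+\epsilon\rho=e^S\sigma e^{-S}$.
For a function $f(x)$, let $f[Y]$ have the elements $f(s_j-s_k)Y_{jk}$ in the eigenbasis of $S$.
Let $\mn f$ be the norm of this map with respect to $\|\cdot\|_1$.
Then
\begin{equation}
w'+\epsilon\rho=\cosh[\sigma],\qquad iw''=\sinh[\sigma].
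\label{cs}
\end{equation}

The function $e^{itx}$ acts as a unitary conjugation and has norm 1.
Thus shifted and rescaled versions of $\sech x$ and $\sech^2x$ have norms of at most 1, since these two functions are Fourier transforms of probability densities.
Moreover, $\mn x\le L$, because $x$ acts as the commutator with $S$.
From $\sin tx=(x/2)\int_{-t}^te^{ivx}dv$ we get $\mn{\sin tx}\le\min(1,tL)$ for $t>0$.

Let $\langle\cdot\rangle$ denote the uniform average over $u\in[-a,a]$, with $u=0$ if $a=0$.
For $\gamma=1/2$ or 1, the Fourier integral of $\tanh$ gives
\begin{align}
M_\gamma(x)&\equiv\langle\tanh\gamma(x-u)\rangle\nonumber\\
&=\frac2\pi\int_0^\infty\frac{\pi t/2\gamma}{\sinh(\pi t/2\gamma)}\,
\frac{\sin at}{at}\,\frac{\sin tx}{t}\,dt.
\end{align}
Since $\sinh v\ge v+v^3/6\ge2v^2/\sqrt6$, the first factor is at most $\min(1,1/t)$.
The first two factors together are therefore bounded in magnitude by $\min(1,1/bt)$, where $b=\max(1,a)$.
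Integration yields
\begin{equation}
\mn{M_\gamma}\le\mu\equiv\frac2\pi\Big(2+\ln^+\frac Lb\Big),
\end{equation}
with $\ln^+v=\max(0,\ln v)$.

Next we average over $u$ the identities
\begin{align}
\cosh x&=\tanh\frac{x-u}2\,(\sinh x+\sinh u)+\cosh u,\nonumber\\
\sinh x&=\tanh(x-u)\cosh x+\sinh u\,\sech(x-u).
\end{align}
The results are
\[
\cosh x=M_{1/2}\sinh x+\phi,\qquad\sinh x=M_1\cosh x+\psi.
\]
Using $\langle\sinh u\rangle=0$, we can write
\[
\phi(x)=\Big\langle\cosh u-\frac{\sinh u}2\int_0^u\sech^2\frac{x-v}2\,dv\Big\rangle.
\]
Hence $\mn\phi\le\langle\cosh u+u\sinh u\rangle=\cosh a$.
Also, $\mn\psi\le\langle|\sinh u|\rangle\le\frac12\cosh a$.
Equation~\eqref{cs} now gives, for all $a\ge0$ and $\epsilon>0$,
\begin{align}
1+R&\le\mu J+(1+\epsilon)\cosh a+\epsilon,\label{up1}\\
J&\le\mu(1+R+\epsilon)+\tfrac12(1+\epsilon)\cosh a.\label{up2}
\end{align}

It remains to choose the parameters.
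If $\cosh a=1+y$, then $a\ge\ln(1+2y)$.
Considering $y\ge e-1$ and $y<e-1$ separately, we find $b\ge\frac23\ln(e+y)$.
Note also that $(2/\pi)(2+\ln\frac32)<1.54$.

In Eq.~\eqref{up1}, take $\cosh a=1+J$ and $\epsilon=J/(2+J)$, so that $R\le(\mu+2)J$.
Put $z=1/PJ$.
Equation~\eqref{adm} implies $1/P\le z^2$, and hence
\[
L=\tfrac12\ln(1+2z+1/P)\le\ln(1+z).
\]
Thus $\mu\le(2/\pi)\ln n_J+1.54$, which proves Eq.~\eqref{main3a}.

In Eq.~\eqref{up2}, take $\cosh a=1+R$ and $\epsilon=P$, so that $J\le(\mu+1)(1+R)+P\mu$.
Now $L=\frac12\ln(1+P^{-2})$ exceeds neither $\ln(e+1/P)$ nor $1/2P$.
The former bound gives $\mu\le(2/\pi)\ln n_R+1.54$.
The latter, with $\ln^+L\le L/e$, gives $P\mu\le(2/\pi)(2+1/2e)<1.4$.
This proves Eq.~\eqref{main3b}.

For $PJ\ge10^{-10}$, the choice $a=0$, $\epsilon=J/40$ in Eq.~\eqref{up1} yields $L<13.4$, $\mu<2.93$, and $R\le3J$.

Finally, for $a=0$ we have $\phi=1$, so $\|w'-\sigma\|_1\le\mu J+\epsilon$.
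Since $\|e^{-S}-\sqrt E\|\le\sqrt{\epsilon P}$, the Schwarz inequality gives $\|\sigma-\rho'\|_1\le\sqrt\epsilon\,(1+\sqrt{1+\epsilon})$.
Take $\epsilon=\min(1,J^2)$.
Then $L\le\frac12\ln(1+z^2)$ and $\|w-\rho'\|_1\le(\mu+5)J$, which proves Eq.~\eqref{post}.

\section{Extremal ensembles with a given post-selection probability}
\label{D}

We treat together case (a), where $J$ is prescribed, and case (b), where $R$ is prescribed.
The parameters are as follows.
\begin{center}
\begin{tabular}{c|cccccc}
 & $n$ & $\ell$ & $\eta$ & $y$ & $\alpha$ & $\beta$\\ \hline
(a) & $n_J$ & $\ln(e+J)$ & $\min(1,J)$ & $\max(1,J)$ & $\frac J2$ & $\frac J2$\\
(b) & $n_R$ & $\ln(e+R)$ & $1$ & $1+R$ & $1+\frac R2$ & $\frac R2$
\end{tabular}
\end{center}
Let $N=\min(d,n)$.
If $N<8$, the claimed lower bounds are negative, and the qubit examples of Sec.~\ref{II} suffice.
Otherwise let $m$ be the largest even integer not exceeding $N/4$, so that $m\ge N/8$ and $m+2\le d$.

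Let $X$ be the matrix \eqref{X} in dimension $m$ with $r=m/2$.
It is real, and $|X_{jk}|\le\eta y/m$.
Put $\tau=\ln6y$, which satisfies $\tau\le2\ell$.
Define a Hermitian matrix $\sigma$ by $\sigma_{jj}=\eta/m$ and, for $j\ne k$,
\begin{equation}
\text{(a)}\ \ \sigma_{jk}=\frac{iX_{jk}}{\sinh\tau(j-k)},\quad
\text{(b)}\ \ \sigma_{jk}=\frac{X_{jk}}{\cosh\tau(j-k)}.
\end{equation}
In both cases
\begin{equation}
\sum_{k\ne j}|\sigma_{jk}|\le\frac{\eta y}m\,
\frac4{(e^\tau-1)(1-e^{-2\tau})}<\frac\eta m,
\label{dom}
\end{equation}
so $\sigma$ is diagonally dominant and hence positive.

With $S={\rm diag}(0,\tau,\dots,(m-1)\tau)$, set
\begin{equation}
E=e^{-2S}\oplus1\oplus0,\quad
\rho=Pe^S\sigma e^S\oplus P(1-\eta)\oplus p_0,
\end{equation}
padded with zeros up to dimension $d$.
We must check that $\Tr\rho=1$ can be met with $p_0\ge0$.
Since $m\le n/4$, $\ell\ge1$, and $2P\eta\le1$,
\[
2(m-1)\tau\le n\ell-4\le\ln\Big(e+\frac1{P\eta}\Big)-4\le\ln\frac1{2P\eta}.
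\]
Thus the first block of $\rho$ has a trace of at most $1/2$, as does the second, and $p_0\ge0$.
The ensemble has $\Tr(\rho E)=P$ and
\[
w=e^S\sigma e^{-S}\oplus(1-\eta)\oplus0.
\]

In case (a), the first block of $w''$ is $X$, so $J$ has the prescribed value.
The first block of $w'$ is $-\cH(X)+Y$, where $Y_{jj}=\eta/m$.
For $j\ne k$ we have $|Y_{jk}|\le|\sigma_{jk}|$, because $\coth v-1\le1/\sinh v$ for $v>0$.
By Eq.~\eqref{dom}, $Y$ is positive, and $\|Y\|_1=\eta$.
Equation~\eqref{sat} then gives
\[
R\ge c_mJ-2\eta\ge(c_m-2)J.
\]

In case (b), the first block of $w'$ is $X$, so $R$ has the prescribed value.
The first block of $w''$ is $\cH(X)+Y$, where $Y_{jj}=0$ and $|Y_{jk}|\le|\sigma_{jk}|$, because $1-\tanh v\le\sech v$ for $v>0$.
Hence $\|Y\|\le1/m$ and $\|Y\|_1\le1$, so that
\[
J\ge c_m(1+R)-1\ge(c_m-1)(1+R).
\]

By Eq.~\eqref{cd}, $c_m\ge(2/\pi)\ln(N/16)>(2/\pi)\ln N-1.8$.
This proves both converse statements of Sec.~\ref{V}.

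\end{document}
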